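\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amssymb}

\title{A Unitarity Ceiling for Ultrahigh Energy Neutrino Cross Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An upper bound on the standard model neutrino-nucleon cross section is
derived without parametrizing the parton distributions at small $x$. The
inputs are the distributions above a value $x_0$, the black disk limit at
the starting scale of the evolution, and the negative sign of screening
corrections. We work at leading order. For $x_0=10^{-5}$ and dipole cross
sections up to 50 mb, no extrapolation exceeds a reference one with a
non-falling gluon by more than $4.5\times10^{-32}$ cm$^2$ at
$E_\nu=10^{12}$ GeV, half of the standard prediction. A saddle point
evaluation of the underlying bound gives about $2\times10^{-32}$ cm$^2$.
\end{abstract}

\section{INTRODUCTION}

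Neutrino telescopes now record events above $10^8$ GeV, and radio and air
shower detectors are designed to reach much higher energies. Event rates
and absorption in the Earth are both governed by the neutrino-nucleon
cross section. To attribute a large measured cross section to new
physics, one has to know how large the standard model value can be.

The difficulty is that the parton distribution functions (PDFs) are
needed at values of $x$ where there are no data. In a review of the
subject, Reno \cite{reno} compared power law, BFKL/DGLAP and saturation
extrapolations. Their spread at $E_\nu=10^{12}$ GeV, about a factor of
two, was taken as the range of the predictions.

Later calculations have much improved the perturbative accuracy
\cite{ctw,csms,bgr,xie,weigel,gauld}. Xie et al.\ \cite{xie} reach
$10^{12}$ GeV with approximate N$^3$LO coefficients and small $x$
resummation. The extrapolation error, however, is still estimated by
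varying a parametrization or by comparing a few prescriptions, and error
sets that rise too steeply are sometimes removed by hand \cite{csms}.
Such estimates do not bound the behaviors that were not tried. The
momentum sum rule is of little help: $0.1\%$ of the nucleon momentum,
carried by quarks near $x=M_W^2/s$, would add several times
$10^{-30}$ cm$^2$ at $10^{12}$ GeV.

Unitarity has entered the discussion in several ways. Dicus et al.\
\cite{dicus} compared the total cross section with the lowest order
elastic amplitude, an argument that mixes orders in the weak coupling
\cite{rsssv}. Geometrical limits have been examined at $Q\sim M_W$
\cite{rsssv,rmf}, where they are far from being reached. Other authors
assume a Froissart form for $F_2$ \cite{froissart}, or solve a particular
nonlinear equation with a particular input \cite{kk,albacete}.

Here we impose unitarity at the starting scale of the evolution, where it
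is restrictive, and carry the resulting inequality up to $Q\sim M_W$. The
limits on the PDFs are those of Ayala, Gay Ducati and Levin \cite{agl},
based on Mueller's dipole formula \cite{mueller}. The positivity of
leading order evolution is also known \cite{positivity}. What is new, to
our knowledge, is the ceiling on the neutrino cross section that follows
from them. It covers every $x$ dependence of the input within these
limits, together with screening of any strength. The formalism is set up in the
next section, the ceiling is derived in the third, and it is evaluated in
the fourth.

\section{STANDARD MODEL FORMALISM}

We write $Y=\ln(1/x)$ and collect the momentum densities $xf_i(x,Q^2)$ in
a vector $F$, whose gluon component is $G$. The densities vanish for
$Y<0$. With $s=2ME_\nu$ and $v=Q^2/M_W^2$, the leading order charged
current cross section on an isoscalar nucleon is
\begin{equation}
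\label{eq:sigma}
\sigma[F]=\sigma_W\int_{v_0}^\infty\frac{dv}{(1+v)^2}\int_0^1\frac{dy}{y}
\left[\,q+(1-y)^2\,\bar q\,\right] .
\end{equation}
Here $\sigma_W=G_F^2M_W^2/\pi=109$ pb, and the densities are evaluated at
scale $Q^2$ and $x=Q^2/(sy)$. For neutrinos,
\begin{equation}
q=\tfrac12(F_u+F_d)+F_s+F_b\ ,\qquad
\bar q=\tfrac12(F_{\bar u}+F_{\bar d})+F_{\bar c}\ .
\end{equation}
For antineutrinos, quarks and antiquarks are exchanged. The lower limit
is $v_0=Q_0^2/M_W^2$, with $Q_0$ the starting scale. We omit the region
$Q<Q_0$, which is suppressed by $v_0$. Final state quarks are taken to be
massless, and the charm and bottom densities are generated by evolution.

In terms of
\begin{equation}
\tau(Q^2)=\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\frac{\alpha_s(\mu^2)}{2\pi}\ ,
\end{equation}
the DGLAP equations read $\partial_\tau F=P\otimes F$, where
$(P\otimes F)(Y)=\int_0^1dz\,P(z)F(Y+\ln z)$. Their solution is
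$F(\tau)=U(\tau,0)F(0)$. The operator $U$ is a convolution in $Y$ with a
matrix of non-negative measures on $[0,\infty)$.

To see this, cut off the real and the virtual terms of $P$ at
$z=1-\epsilon$. The virtual terms are then finite and diagonal, and the
real terms are non-negative. Every term in the expansion of $U$ in the
number of real emissions is therefore non-negative. As $\epsilon\to0$ the
Laplace transforms in $Y$ converge to the usual moment space solution,
and such a limit is again the transform of a non-negative measure
\cite{feller}. Crossing a flavor threshold only composes two operators of
this kind.

\section{UNITARITY AND THE SMALL $x$ EXTRAPOLATION}

\subsection{Saturation}

At small $x$ the PDFs are determined by the cross sections of color
dipoles. Mueller's formulas \cite{mueller}, in the normalization of
Eqs.~(7) and (30) of Ref.~\cite{agl}, are
\begin{equation}
\label{eq:mueller}
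\frac{\partial G(Y,Q^2)}{\partial Y}
=\frac{1}{\pi^3}\int_0^{Q^2}\!dk^2\,\sigma_{gg}(Y,k^2)\ ,\qquad
F_i(Y,Q^2)=\frac{1}{8\pi^3}\int_0^{Q^2}\!dk^2\,\sigma_{q\bar q}(Y,k^2)\ .
\end{equation}
The index $i$ is any light quark or antiquark, and the dipoles have size
$2/k$. These formulas hold at leading logarithmic accuracy and include
multiple scattering. For an absorptive amplitude, each dipole cross
section has the form
\begin{equation}
\sigma_{\rm dip}=2\int d^2b\,\bigl(1-e^{-\Omega/2}\bigr)\ ,\qquad\Omega\ge0\ .
\end{equation}
We use two consequences of this form.

First, a dipole cross section cannot exceed the black disk value
$\sigma_{\max}=2\pi R^2$, where $R$ is the interaction radius. Let
$u=\ln(x_0/x)$, and let $Y_0=\ln(1/x_0)$. Eq.~(\ref{eq:mueller}) at
$Q=Q_0$ then gives, for $u>0$,
\begin{equation}
\label{eq:unit}
G(Y,Q_0^2)\le G(Y_0,Q_0^2)+c\,u\ ,\qquad
F_i(Y,Q_0^2)\le\frac c8\ ,\qquad
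c=\frac{\sigma_{\max}Q_0^2}{\pi^3}\ .
\end{equation}
The input gluon can thus grow at most linearly in $\ln(1/x)$. The limit
on its slope contains neither $\alpha_s$ nor the opacity $\Omega$.

Second, $2(1-e^{-\Omega/2})\le\Omega$, so that multiple scattering never
exceeds single scattering. The single scattering terms of
Eq.~(\ref{eq:mueller}) reproduce the small $x$ limit of DGLAP evolution,
and the remainder is negative. Gluon recombination \cite{glr} has the
same sign. We therefore take the evolution above $Q_0$ to be
\begin{equation}
\label{eq:screen}
\partial_\tau F=P\otimes F-S\ ,\qquad S\ge0\ .
\end{equation}
The screening term $S(Y,\tau)$ is an arbitrary non-negative, locally
integrable function. It may depend nonlinearly on $F$, and it need not be
small.

Eqs.~(\ref{eq:unit}) and (\ref{eq:screen}) are our physical assumptions.
The bounds below follow from them and from Eq.~(\ref{eq:sigma}) without
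further approximation.

\subsection{The ceiling}

Let $F^{\rm ref}$ be a linearly evolved reference fit. Its input is taken
to be correct for $x\ge x_0$. Below $x_0$ we ask only that its input
quark densities be non-negative. The amount by which its input gluon
falls below the value at $x_0$ is
\begin{equation}
d=\sup_{Y\ge Y_0}\left[G^{\rm ref}(Y_0,Q_0^2)-G^{\rm ref}(Y,Q_0^2)\right] .
\end{equation}
Thus $d=0$ for a non-falling gluon, and $d\le G(Y_0,Q_0^2)$ for any
non-negative one. Define an auxiliary input $D$ by
\begin{equation}
\label{eq:D}
D_g=(d+c\,u)\,\theta(u)\ ,\qquad D_i=\frac c8\,\theta(u)
\end{equation}
for the gluon and for the six light quarks and antiquarks, with no heavy
flavors.

Our main result is the following. Every $F$ whose input agrees with the
reference for $x\ge x_0$, and which satisfies Eqs.~(\ref{eq:unit}) and
(\ref{eq:screen}), obeys
\begin{equation}
\label{eq:ceiling}
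\sigma[F]\le\sigma[F^{\rm ref}]+\Delta\ ,\qquad\Delta=\sigma[UD]\ .
\end{equation}

For the proof, we integrate Eq.~(\ref{eq:screen}),
\begin{equation}
F(\tau)=U(\tau,0)F(0)-\int_0^\tau d\tau'\,U(\tau,\tau')S(\tau')
\le U(\tau,0)F(0)\ ,
\end{equation}
where the inequality holds because $U$ and $S$ are non-negative. By
Eq.~(\ref{eq:unit}) and the definition of $d$, we have
$F(0)\le F^{\rm ref}(0)+D$ for each parton and each $Y$. Applying $U$
preserves this inequality, so that
$F(\tau)\le F^{\rm ref}(\tau)+U(\tau,0)D$. Since Eq.~(\ref{eq:sigma}) is
linear with non-negative weights, Eq.~(\ref{eq:ceiling}) follows.

The ceiling is the best one that these assumptions allow. Take a
reference whose input has a constant gluon and no quarks below $x_0$. The
input $F^{\rm ref}(0)+D$ satisfies Eq.~(\ref{eq:unit}), and with $S=0$ it
gives equality in Eq.~(\ref{eq:ceiling}).

The headroom $\Delta$ involves the measured PDFs only through $d$. Since
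$U$ is a convolution in $Y$, it depends on $x_0$ and $E_\nu$ only through
\begin{equation}
r=\frac{x_0s}{M_W^2}\ .
\end{equation}
In other words, $\Delta$ is the cross section at energy $x_0E_\nu$ on a
fictitious target whose input is Eq.~(\ref{eq:D}) with $u=\ln(1/x)$. For
$E_\nu=10^{12}$ GeV and $x_0=10^{-5}$ this is a calculation at $10^7$
GeV, where the relevant evolution kernels have been tested at HERA.

The same proof applies to $d\sigma/dy$ and to neutral current scattering.
The densities $UD$ increase with $Y$, so including the charm and top
masses by slow rescaling would only lower $\Delta$.

\section{EVALUATION OF THE CEILING}

\subsection{Moment representation}

It is convenient to enlarge the evolution kernel slightly. We let all
five flavors be produced from $Q_0$ onward, while keeping the four-flavor
virtual term in $P_{gg}$. Below the bottom threshold this adds a source
of $b\bar b$ pairs, and above it a term $G/3$ in the gluon equation. Both
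additions are non-negative, so by the argument of the previous section
they can only increase $\Delta$.

Let $\phi$ be the average density of the ten quarks and antiquarks. After
a Laplace transform in $u$, with conjugate variable $\omega=N-1$, the
pair $(\phi,G)$ evolves with the matrix
\begin{equation}
\Gamma=\begin{pmatrix}\gamma_{qq}&\gamma_{qg}\\
10\,\gamma_{gq}&\gamma_{gg}\end{pmatrix} .
\end{equation}
With $S_1=\psi(N+1)+\gamma_E$, its entries are
\begin{align}
\gamma_{qq}&=\frac43\left[\frac32+\frac1{N(N+1)}-2S_1\right] , \qquad
\gamma_{qg}=\frac{N^2+N+2}{2N(N+1)(N+2)}\ ,\nonumber\\
\gamma_{gq}&=\frac43\,\frac{N^2+N+2}{(N-1)N(N+1)}\ ,\nonumber\\
\gamma_{gg}&=6\left[\frac1{N(N-1)}+\frac1{(N+1)(N+2)}-S_1\right]+\frac{25}6\ .
\end{align}
If $\lambda_\pm$ are the eigenvalues of $\Gamma$, and
$p=(\gamma_{qq}-\lambda_-)/(\lambda_+-\lambda_-)$, the entries of
$e^{\tau\Gamma}$ that we need are
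\begin{equation}
\label{eq:U}
U_{qg}=\gamma_{qg}\,\frac{e^{\lambda_+\tau}-e^{\lambda_-\tau}}{\lambda_+-\lambda_-}\ ,
\qquad
U_{qq}=p\,e^{\lambda_+\tau}+(1-p)\,e^{\lambda_-\tau}\ .
\end{equation}

The gluon input feeds all flavors equally. It therefore enters
Eq.~(\ref{eq:sigma}) with the weight
\begin{equation}
w=3+2(1-y)^2=5-4e^{-\eta}+2e^{-2\eta}\ ,\qquad\eta=-\ln y\ .
\end{equation}
A unit input for the six light species gives
$\frac35(U_{qq}-e^{\gamma_{qq}\tau})$ to all ten species, and an
additional $e^{\gamma_{qq}\tau}$ to the light ones. Both terms are
transforms of non-negative measures. The second carries the weight
$2+(1-y)^2\le\frac23w$. The total is thus at most $\frac23wU_{qq}$, and
the quark input enters with the coefficient
$\frac23\cdot\frac c8=\frac c{12}$.

The densities in Eq.~(\ref{eq:sigma}) are evaluated at
$u=\ln r-\ln v-\eta$. Inverting the Laplace transform along a vertical
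line with ${\rm Re}\,\omega>0$, we obtain
\begin{equation}
\label{eq:mellin}
\Delta\le\sigma_W\int\frac{d\omega}{2\pi i}\,r^\omega\,W(\omega)
\left[\left(\frac c{\omega^2}+\frac d\omega\right)M_g(\omega)
+\frac c{12\,\omega}\,M_q(\omega)\right] ,
\end{equation}
where
\begin{equation}
W=\frac5\omega-\frac4{\omega+1}+\frac2{\omega+2}\ ,\qquad
M_j=\int_{v_0}^\infty\frac{dv\,v^{-\omega}}{(1+v)^2}\,
U_{qj}\bigl(\omega,\tau(v)\bigr)\ .
\end{equation}

\subsection{A bound in closed form}

The contour integral can be bounded using real $\omega$ alone. We do the
$\eta$ integral first. It turns the inputs $\theta(u)$ and $u\,\theta(u)$
into functions that vanish for $u<0$ and are given for $u>0$ by
\begin{align}
h_1(u)&=5u-3+4e^{-u}-e^{-2u}\ ,\nonumber\\
h_2(u)&=\tfrac52u^2-3u+\tfrac72-4e^{-u}+\tfrac12e^{-2u}\ .
\end{align}
Let $k_n(\omega)=\max_u h_n(u)e^{-\omega u}$, so that
$h_n(u)\le k_ne^{\omega u}$ for all $u$. The convolution of
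$e^{\omega u}$ with an evolution kernel is $U_{qj}(\omega,\tau)e^{\omega u}$.
Because the kernels are non-negative, it follows that
\begin{equation}
\label{eq:real}
\Delta\le\sigma_W\left[c\,k_2M_g\,r^\omega+d\,k_1M_g\,r^\omega
+\frac c{12}\,k_1M_q\,r^\omega\right] .
\end{equation}
A different $\omega>0$ may be chosen in each term.

It remains to bound $M_g$ and $M_q$. For the values of $\omega$ used
below, $\lambda_-<0<\lambda_+$ and $0<p<1$. Since $\alpha_s$ decreases
with $Q$, $\tau$ is a concave function of $\ln v$. Set $\tau_W=\tau(M_W^2)$,
$\kappa=\alpha_s(M_W^2)/2\pi$, and
\begin{equation}
B(a)=\int_0^\infty\frac{v^{-a}\,dv}{(1+v)^2}=\frac{\pi a}{\sin\pi a}\ ,
\qquad|a|<1\ .
\end{equation}

By Eq.~(\ref{eq:U}), $\ln U_{qg}$ is increasing and concave in $\tau$,
and hence concave in $\ln v$. It lies below its tangent at $v=1$, which
gives
\begin{equation}
\label{eq:Mg}
M_g\le\bar M_g=U_{qg}(\tau_W)\,B(\omega-\gamma_*)\ ,\qquad
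\gamma_*=\kappa\,\partial_\tau\ln U_{qg}\big|_{\tau_W}\ .
\end{equation}

For the growing term of $U_{qq}$ we use $\tau\le\tau_W+\kappa\ln v$. For
the decaying term we need a lower limit on $\tau$. On $v_0\le v\le1$,
$\tau$ lies above its chord, so that
$e^{\lambda_-\tau}\le e^{\lambda_-\tau_W}v^{-\delta}$ with
$\delta=|\lambda_-|\tau_W/|\ln v_0|$. For $v>1$ we use $\tau\ge\tau_W$
and $1\le v^{-\delta}+\delta\ln v$. Since
$\int_1^\infty dv\,\ln v/(1+v)^2=\ln2$, the result is
\begin{equation}
\label{eq:Mq}
M_q\le\bar M_q=p\,e^{\lambda_+\tau_W}B(\omega-\kappa\lambda_+)
+(1-p)\,e^{\lambda_-\tau_W}\bigl[B(\omega+\delta)+\delta\ln2\bigr]\ .
\end{equation}

For numerical values we take the benchmark parameters of
Ref.~\cite{lh}: $Q_0^2=m_c^2=2$ GeV$^2$, $\alpha_s(Q_0^2)=0.35$ and
$m_b=4.5$ GeV, with one-loop running. With $M_W=80.4$ GeV, these give
$\tau_W=0.2567$, $\kappa=0.0201$ and $|\ln v_0|=8.08$.
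Table~\ref{tab:mom} follows from the formulas above by elementary
arithmetic.

\begin{table}[htb]
\centering
\caption{Quantities entering Eq.~(\ref{eq:real}). The last four rows are
rounded upward.}
\label{tab:mom}
\begin{tabular}{lccccc}
\hline
$\omega$ & 0.3 & 0.4 & 0.5 & 0.6 & 0.7\\
\hline
$\lambda_+$ & 14.51 & 9.443 & 6.375 & 4.311 & 2.828\\
$\lambda_-$ & $-1.927$ & $-2.091$ & $-2.264$ & $-2.445$ & $-2.636$\\
$p$ & 0.0750 & 0.1047 & 0.1395 & 0.1810 & 0.2311\\
$U_{qg}(\tau_W)$ & 0.628 & 0.2177 & 0.1161 & 0.0758 & 0.0553\\
$\gamma_*$ & 0.297 & 0.203 & 0.150 & 0.116 & 0.093\\
\hline
$\bar M_g$ & 0.629 & 0.233 & 0.144 & 0.116 & 0.112\\
$\bar M_q$ & 3.85 & 2.07 & 1.83 & 2.01 & 2.63\\
$k_1$ & 5.15 & 3.68 & 2.82 & 2.27 & 1.89\\
$k_2$ & 12.9 & 6.95 & 4.29 & 2.89 & 2.07\\
\hline
\end{tabular}
\end{table}

Choosing $\omega=1/2$ in the first term of Eq.~(\ref{eq:real}) and
$\omega=2/5$ in the other two, we find
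\begin{equation}
\label{eq:closed}
\Delta\le\left[\,c\left(68\,r^{1/2}+70\,r^{2/5}\right)
+94\,d\,r^{2/5}\right]\ {\rm pb}\ .
\end{equation}
This holds for every energy, every $x_0$ and every $\sigma_{\max}$, for
neutrinos and antineutrinos alike.

\subsection{Results}

We take $x_0=10^{-5}$ and $\sigma_{\max}=50$ mb, for which $c=8.28$. This
cross section is about twice the saturation value, 23 mb, fitted to HERA
data by Golec-Biernat and W\"usthoff \cite{gbw}. For an oxygen target,
50 mb per nucleon corresponds to a black disk of radius 3.6 fm, well
above the charge radius of 2.7 fm.

At $E_\nu=10^{12}$ GeV we have $r=2.9\times10^3$, and for $d=0$,
Eq.~(\ref{eq:closed}) gives
\begin{equation}
\sigma\le\sigma[F^{\rm ref}]+4.5\times10^{-32}\ {\rm cm}^2\ .
\end{equation}
Each unit of $d$ adds at most $2.3\times10^{-33}$ cm$^2$.
Table~\ref{tab:res} shows the bound at several energies, using the best
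column of Table~\ref{tab:mom} for each term.

The step to Eq.~(\ref{eq:real}) gives away about a factor of two. To see
this, we estimate Eq.~(\ref{eq:mellin}) by the saddle point method, with
$\bar M_j$ in place of $M_j$. A term with integrand $e^{\chi(\omega)}$
contributes approximately $e^\chi/\sqrt{2\pi\chi''}$, evaluated at the
minimum of $\chi$ on the real axis. At $10^{12}$ GeV, interpolation in
Table~\ref{tab:mom} gives
\begin{align}
r^\omega W\bar M_g/\omega^2:&\quad
\omega\simeq0.55,\quad e^\chi\simeq243,\quad\chi''\simeq31\ ,\nonumber\\
r^\omega W\bar M_q/\omega:&\quad
\omega\simeq0.41,\quad e^\chi\simeq1310,\quad\chi''\simeq55\ .
\end{align}
The right side of Eq.~(\ref{eq:mellin}) is then about $(1900+640)\,c$ pb,
or $2.1\times10^{-32}$ cm$^2$. Unlike Eq.~(\ref{eq:closed}), this number
is an approximate evaluation and not a strict inequality.

\begin{table}[htb]
\centering
\caption{The headroom $\Delta$ for $x_0=10^{-5}$, $\sigma_{\max}=50$ mb
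and $d=0$. The charged current cross section of Ref.~\cite{csms} is shown
for scale. Its last entry is continued from $5\times10^{11}$ GeV with the
local power law.}
\label{tab:res}
\begin{tabular}{cccc}
\hline
$E_\nu$ [GeV] & $\sigma$ [pb] & strict bound [pb] & saddle point [pb]\\
\hline
$10^{9}$  & $1.1\times10^4$ & $1.1\times10^3$ (10\%) & \\
$10^{10}$ & $2.4\times10^4$ & $4.4\times10^3$ (18\%) & \\
$10^{11}$ & $4.8\times10^4$ & $1.5\times10^4$ (31\%) & $7\times10^3$ (14\%)\\
$10^{12}$ & $9\times10^4$   & $4.5\times10^4$ (50\%) & $2.1\times10^4$ (23\%)\\
\hline
\end{tabular}
\end{table}

Because $\Delta$ depends on $x_0E_\nu$, the table also shows the value of
new data. Forward charm production at LHCb constrains the gluon down to
$x\simeq10^{-6}$ \cite{lhcb}. With $x_0=10^{-6}$, the strict bound at
$10^{12}$ GeV is $1.5\times10^4$ pb, or 17\%, and the saddle point value
is 8\%. If one trusts the PDFs only down to $x_0=10^{-4}$,
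Eq.~(\ref{eq:closed}) gives $1.4\times10^5$ pb instead.

\section{FINAL REMARKS}

The upper edge of the range of standard model predictions has so far been
set by the extrapolations that were tried. Eq.~(\ref{eq:ceiling})
replaces it by a bound on all extrapolations that respect
Eqs.~(\ref{eq:unit}) and (\ref{eq:screen}). It is not narrower than the
error band of a particular global fit, but it does not depend on the
functional form of that fit. It also provides a test of such bands. An
error set that lies above the ceiling built from its own PDFs at
$x\ge x_0$ violates the black disk limit.

The bound has several limitations. The constant $c$ is known at leading
logarithmic accuracy, where the relation between dipole size and
factorization scale is partly a convention, and $\sigma_{\max}$ is a
physical input. Since $\Delta$ is linear in $c$, other choices are easily
accommodated: $\sigma_{\max}=100$ mb doubles the headroom in
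Table~\ref{tab:res}. Errors on the PDFs at $x\ge x_0$ must be included in
$\sigma[F^{\rm ref}]$. So must higher order corrections, including small
$x$ resummation, which adds up to 10\% at $10^{12}$ GeV \cite{xie}. The
proof extends to any order at which the evolution operator and the
coefficient functions are non-negative, but we have shown this only at
leading order. The percentages in Table~\ref{tab:res}, which compare a
leading order $\Delta$ with a higher order cross section, should be read
accordingly. Finally, we have not bounded how far screening can lower the
cross section.

Within these limits, the unmeasured small $x$ region has little room to
raise the cross section at the energies now being observed. A steep rise
near $10^8$ GeV, of the kind recently considered in Ref.~\cite{soft},
cannot come from the input PDFs below $x_0=10^{-5}$. A measured cross
section well above the ceiling would point either to a failure of
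Eqs.~(\ref{eq:unit}) and (\ref{eq:screen}) or to a new interaction, such
as the instanton and black hole processes reviewed in Ref.~\cite{reno}.

\end{document}
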